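\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\Ss}{\mathbb S}
\newcommand{\JJ}{\mathcal J_0}
\newcommand{\mc}{\mathcal}
\newcommand{\bD}{{\bf D}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bH}{{\bf H}}
\newcommand{\cp}[2]{\,{}_{#1}\!\circ_{#2}}

\title{A short proof that the $\mc V^{(d)}$ dioperad is Koszul}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mc V^{(d)}$ be the dioperad whose algebras are associative algebras carrying a symmetric, invariant co-inner product of degree $d$. We give an elementary proof of the theorem of Poirier and Tradler that $\mc V^{(d)}$ is Koszul. It uses no polytopes, no Gr\"obner bases, and no previously known case of Koszulity. For odd $d$, we also correct the description of $\mc V^{(d)}$ on which the original proof rests. It follows that the antisymmetric variant $\mc W^{(d)}$ is Koszul as well.
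\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this note is the dioperad $\mc V^{(d)}$ of Poirier and Tradler \cite{PT2}. Its algebras are graded associative algebras $A$ equipped with a tensor $c=\sum c'\otimes c''$ of degree $d$, the \emph{co-inner product}, such that
\[
\sum c'\otimes c''=\sum(-1)^{|c'||c''|}c''\otimes c'
\qquad\text{and}\qquad
\sum ac'\otimes c''=(-1)^{d|a|}\sum c'\otimes c''a\quad(a\in A).
\]
The homotopy version of this structure goes back to work of Tradler and Zeinalian on string topology \cite{TZ}, and is closely related to pre-Calabi--Yau algebras \cite{LeV}. We give a new proof of the main result of \cite{PT2}.

\begin{thm}[{\cite[Theorem 1.2]{PT2}}]\label{THM:main}
For every $d\in\Z$, the dioperad $\mc V^{(d)}$ is Koszul, with quadratic dual $\mc V^{(-d)}$. In particular, $\bD\mc V^{(-d)}\to\mc V^{(d)}$ is a quasi-isomorphism.
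\end{thm}

The original proof identifies the cobar complex with the cellular chains of the assocoipahedra, whose construction and contractibility take up a separate paper \cite{PT1}. These complexes were later realized as polytopes by Pilaud \cite{P}, and Takeda obtained their contractibility from the theory of Strebel differentials \cite{T}. The closest work to ours is the algebraic proof of Khoroshkin \cite[Section 4.5]{K}. He turns a dioperad into a two-colored operad by choosing a root, finds a quadratic Gr\"obner basis, and applies the theorem that such a basis implies Koszulity.

Our argument takes place in the cobar complex itself and has two steps. First, we fix an output and look only at the vertex that carries it. By induction, each branch at this vertex can be replaced by its cohomology, which has dimension at most one. What remains is spanned by the ways of cutting a string into blocks and marking some of the blocks. Second, this small complex is acyclic, because its basis is paired off by erasing the first cut or the first mark. The only homological tools are the K\"unneth formula and one finite filtration.

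We share with \cite{K} the idea of rooting the trees. The small complex is a Koszul complex, and the first step is the standard argument relating Koszul complexes to cobar constructions; see \cite{GK}, \cite{G} and \cite[Section 6.6]{LoV}. We prove it directly, in a few lines. Erasing the first cut is the classical contraction for the associative operad. What we add is the observation that, with one well-chosen output as the root, these devices suffice for $\mc V^{(d)}$.

Odd degrees require some care. According to \cite[Proposition 3.4]{PT2}, the cyclic orderings of the inputs and outputs form a basis of $\mc V^{(d)}$. When $d$ is odd, however, the Koszul sign rule forces all operations with three or more outputs to vanish (Proposition \ref{PROP:basis}). Theorem \ref{THM:main} is nevertheless true as stated. The price is one extra case in the second step, in which the pairing is replaced by a $k\times k$ matrix of determinant $\pm k$.

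Section \ref{SEC:prelim} fixes notation, and Section \ref{SEC:V} contains the whole proof. In Section \ref{SEC:W}, we deduce that the dioperad $\mc W^{(d)}$ of antisymmetric co-inner products is Koszul, which answers a question in \cite[Section 4.2]{PT2}. The opposite answer is stated in \cite{K}; see Remark \ref{REM:series}.

\section{Dioperads and their cobar duals}\label{SEC:prelim}

This section contains only definitions. Those concerning dioperads are taken from \cite{G} and \cite[Section 2]{PT2}.

\subsection{Trees and words}

\begin{convention}
The ground field $\kk$ has characteristic $0$, differentials have degree $+1$, and the Koszul sign rule is in force. An operation with $m$ outputs and $n$ inputs has \emph{type} $(m,n)$ and \emph{weight} $n+2m-3$. Weights add under composition. Dioperads have no unit, and their components are indexed by the set $\JJ$ of types with $m\geq1$, $n\geq 0$ and positive weight. Inputs and outputs may be labeled by arbitrary finite sets. We write $f\cp ij g$ for the result of gluing the $j$th output of $g$ to the $i$th input of $f$, or just $f\circ g$ when the gluing is understood.
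\end{convention}

\begin{defn}
A \emph{tree} is a finite directed tree with at least one vertex, with labeled external half-edges called \emph{legs}, and with all vertex types in $\JJ$. Following the directions always leads to an output leg, so the type of the whole tree is in $\JJ$ too. A tree is \emph{maximal} if all its vertices have weight one, that is, type $(1,2)$ or $(2,0)$.

A \emph{word} is a cyclic ordering of a set of inputs and outputs whose type is in $\JJ$. If $e$ is an input of the word $u=(A\,e)$ and an output of the word $v=(e\,B)$, their \emph{splice} is $u\circ v=(A\,B)$. A \emph{planar tree} is a tree with a word on the half-edges at each vertex. Splicing along all edges, in any order, gives the \emph{word of the tree}, which lists the legs as they occur around the tree in the plane.
\end{defn}

\subsection{Koszul duality}

\begin{defn}\label{DEF:cobar}
Let $\mc P$ be a dioperad with finite-dimensional components and zero differential. Its cobar complex $\bC\mc P$ is the free dioperad on the elements $sc$, where $c\in\mc P^*$ and $s$ has degree $1$. If the dual of the composition sends $c$ to $\sum c_1\otimes c_2$, the differential is the derivation given by $\partial(sc)=\sum(-1)^{|sc_1|}sc_1\circ sc_2$.

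Let $\mc I\subset\bC\mc P$ be the ideal generated by the generators of weight at least two and their differentials. It contains the image of $\partial$. The quotient $\bH\mc P=\bC\mc P/\mc I$ is the span of the maximal trees modulo boundaries. As a dioperad, it is presented by the generators of weight one, with the differentials of the generators of weight two as relations.

The cobar dual is $\bD\mc P=\bC\mc P\otimes\Omega$. Here $\Omega(m,n)$ is a line in degree $3-n-2m$, on which $\Ss_m$ acts trivially and $\Ss_n$ acts by the sign. The composition of $\Omega(m_1,n_1)$ with $\Omega(m_2,n_2)$ is
\begin{equation}\label{EQN:Omega}
1\cp ij1=(-1)^{(i-1)(n_2-1)+(m_1-1)(m_2-1)}.
\end{equation}
Suppose that $\mc P$ is quadratic, meaning that it has generators of weight one and relations of weight two. Then $\bH\mc P\otimes\Omega$ is its quadratic dual $\mc P^!$, and $\mc P$ is \emph{Koszul} if $\bD\mc P\to\mc P^!$ is a quasi-isomorphism. Since the components of $\Omega$ are lines, this holds exactly when $\bC\mc P\to\bH\mc P$ is a quasi-isomorphism.
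\end{defn}

\section{Symmetric co-inner products}\label{SEC:V}

We first find a basis of $\mc V^{(d)}$ and compute its quadratic dual. We then prove Koszulity.

\subsection{The dioperad $\mc V^{(d)}$ and its dual}

\begin{defn}\label{DEF:V}
The dioperad $\mc V^{(d)}$ has two generators. The product $\mu$ has type $(1,2)$, degree $0$ and no symmetry. The co-inner product $\nu$ has type $(2,0)$, degree $d$, and is fixed by $\Ss_2$. The relations are associativity and invariance:
\begin{equation}\label{EQN:relations}
\mu\cp11\mu=\mu\cp21\mu,\qquad\mu\cp12\nu=\mu\cp21\nu.
\end{equation}
\end{defn}

The two cyclic orders at a vertex of type $(1,2)$ correspond to $\mu$ and its opposite. Hence the monomials in $\mu$ and $\nu$ are the maximal planar trees, up to a sign coming from the order of the $\nu$s. Every word of weight two belongs to exactly two maximal planar trees, and \eqref{EQN:relations} says that these two are equal.

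Call a word \emph{admissible} if $d$ is even, or if $d$ is odd and the word has at most two outputs. For even $d$, the next proposition is due to Poirier and Tradler \cite[Section 3]{PT2}, whose normal form we use.

\begin{prop}\label{PROP:basis}
All maximal planar trees with a given word $w$ define the same element $\gamma_w$ of $\mc V^{(d)}$, so that $\gamma_u\circ\gamma_v=\gamma_{u\circ v}$. The $\gamma_w$ with $w$ admissible form a basis, and the other $\gamma_w$ are zero.
\end{prop}

\begin{proof}
Write $w=(r\,a_1\dots a_k)$, with $r$ an output, and take a maximal planar tree with this word. If the output of some $\mu$ does not point toward $r$, choose such a $\mu$ closest to $r$. Its neighbor on the way to $r$ has an output pointing away from $r$, and so is a $\nu$. Applying invariance to this pair turns the chosen $\mu$ toward $r$ and affects no other $\mu$. Eventually every $\mu$ points toward $r$. The tree is then a bracketed product of $a_1,\dots,a_k$ in which each output $a_j$ is attached through a $\nu$. Such a product exists for every $w$, and the bracketing is irrelevant by associativity. Thus the trees with word $w$ agree up to sign.

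Next, let $w=(1\,2\,3)$ consist of three outputs. Denote by $[i,j]$ the tree whose first $\nu$ is on leg $i$ and whose second $\nu$ is on leg $j$. Invariance moves either $\nu$ to the unoccupied leg, so
\[
[2,3]=[1,3]=[1,2]=[3,2]=(-1)^d\,[2,3].
\]
For odd $d$, these trees therefore vanish. Any word with at least three outputs can be cut into three arcs that each contain an output, so one of its maximal trees contains $[2,3]$ as a subtree. Hence the trees of every inadmissible word vanish.

Finally, take the free graded-commutative algebra on a variable $t$ of degree $d$. For a word $w$ with $m$ outputs, the symbol $w\,t^{m-1}$ is nonzero exactly when $w$ is admissible. These symbols span a dioperad, in which one composes by splicing the words and multiplying the powers of $t$. The relations \eqref{EQN:relations} hold there, so there is a morphism from $\mc V^{(d)}$ sending each tree with word $w$ to $w\,t^{m-1}$. This proves linear independence, and shows that the signs in the first paragraph can be taken to be $+1$.
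\end{proof}

It follows that $\bC\mc V^{(d)}$ has one generator $g_w=s\gamma_w^*$, of degree $1-d(m-1)$, for each admissible word $w$ with $m$ outputs, and that
\begin{equation}\label{EQN:differential}
\partial g_w=\sum_{w=u\circ v}(-1)^{|g_u|}\,g_u\circ g_v.
\end{equation}
Dualizing introduces no further sign, since $\gamma_u$ and $\gamma_v$ are never both odd here. The differential preserves the word of a tree. So $\bC\mc V^{(d)}$ is the direct sum, over all words $w$, of the complexes $C(w)$ spanned by the planar trees with word $w$ and with admissible words at all vertices. Let $H(w)$ be the image of $C(w)$ in $\bH\mc V^{(d)}$.

\begin{prop}\label{PROP:dual}
We have $(\mc V^{(d)})^!\cong\mc V^{(-d)}$. If $w$ is admissible, then $H(w)$ is a line, and all maximal planar trees with word $w$ give the same basis vector up to sign. Otherwise $H(w)=0$.
\end{prop}

\begin{proof}
Write $g_\mu$ and $g_\nu$ for the generators dual to $\mu$ and $\nu$. By \eqref{EQN:differential}, the relations of $\bH\mc V^{(d)}$ are
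\begin{equation}\label{EQN:H-relations}
g_\mu\cp11g_\mu=-g_\mu\cp21g_\mu,\qquad g_\mu\cp12g_\nu=-g_\mu\cp21g_\nu.
\end{equation}
The compositions of $\Omega$ are isomorphisms of lines, so tensoring with $\Omega$ changes this presentation only by degrees and signs. The generator $g_\mu\otimes1$ has degree $0$, and $g_\nu\otimes1$ is symmetric of degree $-d$. In each relation, $n_2$ is even, while $i=1$ on the left and $i=2$ on the right. Thus \eqref{EQN:Omega} cancels the minus signs, and we obtain the presentation of $\mc V^{(-d)}$. This isomorphism preserves maximal planar trees up to sign. The remaining statements follow from Proposition \ref{PROP:basis}, as $d$ and $-d$ have the same parity.
\end{proof}

\subsection{The cobar dual of $\mc V^{(d)}$}

In view of Proposition \ref{PROP:dual}, Theorem \ref{THM:main} amounts to the following statement.

\begin{thm}\label{THM:words}
For every word $w$, admissible or not, the map $C(w)\to H(w)$ is a quasi-isomorphism.
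\end{thm}

Let $w$ have weight at least two. We will factor this map through a small complex $K(w)$. Write $w=(r\,a_1\dots a_k)$ with $r$ an output, and note that $k\geq2$. \emph{If $w$ has any inputs, choose $r$ so that $a_1$ is an input.}

The \emph{base} of a tree in $C(w)$ is the vertex carrying $r$. Its word has the form $(r\,e_1\dots e_p)$, and each $e_i$ leads to a \emph{branch}, which is either a planar tree or a bare leg. The branches divide $a_1\dots a_k$ into consecutive nonempty blocks $B_1|\cdots|B_p$. We \emph{mark} the block $B_i$ if $e_i$ is an output of the base. In that case $B_i$ must contain an output.

Accordingly, a \emph{pattern} is a division of $a_1\dots a_k$ by bars into nonempty blocks, together with marks on some of the blocks that contain an output. A pattern $\pi$ determines the base word $u_\pi=(r\,e_1\dots e_p)$ and the branch words $w_i=(e_i\,B_i)$. We allow these to have type $(1,1)$, and count that type as admissible. A branch word of type $(1,1)$ stands for a bare leg, and we then put $C(w_i)=H(w_i)=\kk$. The base word has type $(1,1)$ only for the pattern $\pi_0$ consisting of one unmarked block, which comes from no tree.

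Since a tree is the same thing as a base together with its branches, we have a surjection
\begin{equation}\label{EQN:projection}
C(w)=\bigoplus_\pi g_{u_\pi}\otimes C(w_1)\otimes\dots\otimes C(w_p)
\ \longrightarrow\
K(w):=\bigoplus_\pi g_{u_\pi}\otimes H(w_1)\otimes\dots\otimes H(w_p).
\end{equation}
Both sums run over the patterns $\pi\neq\pi_0$ for which $u_\pi$ is admissible.

Write $\partial=\partial'+\partial''$, where $\partial'$ splits the base and $\partial''$ acts on the branches. The kernel of \eqref{EQN:projection} is spanned by the tensors with some branch in the ideal $\mc I$. It lies in $\mc I$ and contains the image of $\partial''$. It is also preserved by $\partial'$: of the two vertices created by $\partial'$, one is the new base, and the other is composed with the branches attached to it to form a single new branch. So $K(w)$ is a complex with differential induced by $\partial'$, and we have chain maps $C(w)\to K(w)\to H(w)$.

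\begin{claim}\label{CLM:branches}
If Theorem \ref{THM:words} holds for all words of smaller weight than $w$, then $C(w)\to K(w)$ is a quasi-isomorphism.
\end{claim}

\begin{claim}\label{CLM:patterns}
The map $K(w)\to H(w)$ is a quasi-isomorphism.
\end{claim}

\begin{proof}[Proof of Theorem \ref{THM:words} from Claims \ref{CLM:branches} and \ref{CLM:patterns}]
We use induction on the weight. In weight one, $C(w)=H(w)$. The two claims together give the inductive step.
\end{proof}

\begin{proof}[Proof of Claim \ref{CLM:branches}]
Filter both sides of \eqref{EQN:projection} by the weight of the base, which $\partial'$ lowers and $\partial''$ preserves. On the associated graded complexes, \eqref{EQN:projection} is a direct sum of shifted tensor products of the maps $C(w_i)\to H(w_i)$. Each $w_i$ has smaller weight than $w$, because the base has positive weight. By the hypothesis and the K\"unneth formula, the associated graded map is a quasi-isomorphism. The filtrations are finite, so the claim follows.
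\end{proof}

\begin{proof}[Proof of Claim \ref{CLM:patterns}]
Append $H(w)$ to the end of $K(w)$, and regard it as the summand belonging to $\pi_0$. We must show that the resulting complex $\widehat K$ is acyclic.

Call a pattern admissible if its base word and all its branch words are admissible. By Proposition \ref{PROP:dual}, the admissible patterns index a basis of $\widehat K$. The complex is graded by the weight of the base word, which equals the number of bars plus the number of marks.

A vertex split off from the base survives in the $H$ of the new branch only if it has weight one. If it has type $(2,0)$, it takes over one outgoing half-edge $e_i$ and is joined to the base by an incoming edge. If it has type $(1,2)$, it takes over two half-edges $e_i,e_{i+1}$ that are not both outgoing, and the new edge leaves the base exactly when one of the two did. Hence the differential of a pattern is the sum, with coefficients $\pm1$, of the admissible patterns obtained by one of the following moves:
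\begin{itemize}
\item erase a mark;
\item erase a bar between two blocks that are not both marked, and mark the merged block if one of the two was marked.
\end{itemize}
The same rule describes the appended map, which sends a pattern with a base of weight one to $\pm\pi_0$ if $w$ is admissible, and to zero otherwise. For example, if $d$ is even and $w=(r\,a\,b)$ consists of outputs, then, with marked blocks underlined, $\widehat K$ is
\[
\big\langle\,\underline a|\underline b\,\big\rangle\longrightarrow
\big\langle\,\underline a|b,\ a|\underline b\,\big\rangle\longrightarrow
\big\langle\,a|b,\ \underline{ab}\,\big\rangle\longrightarrow
\big\langle\,ab\,\big\rangle.
\]

Observe that $\widehat K$ is acyclic as soon as $\widehat K=L'\oplus L$ as a graded vector space, with the component $L'\to L$ of the differential bijective. Indeed, by surjectivity every cycle is homologous to a cycle in $L'$, and by injectivity such a cycle is zero. There are now three cases.

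\smallskip
\emph{Case 1: $w$ has an input.} Then $a_1$ is an input. Let $L'$ be spanned by the admissible patterns with a bar between $a_1$ and $a_2$, and $L$ by the other admissible patterns. The only move from $L'$ to $L$ erases this bar. It is always allowed, because the block $a_1$ cannot be marked. It has an inverse, which inserts the bar and leaves any mark on the block of $a_2$. Neither operation affects admissibility, which depends only on numbers of outputs. So $L'\to L$ is bijective.

\smallskip
\emph{Case 2: $w$ has no inputs and $d$ is even.} Every pattern is admissible, and every block may be marked. Let $L'$ be spanned by the patterns whose first block is marked, and $L$ by the others. The only move from $L'$ to $L$ erases this mark, so $L'\to L$ is again bijective.

\smallskip
\emph{Case 3: $w$ has no inputs and $d$ is odd.} A pattern is now admissible exactly when it has at most one mark, its unmarked blocks have one letter, and its marked block, if any, has at most two. The admissible patterns are thus
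\[
x_j=a_1|\cdots|\underline{a_j}|\cdots|a_k\ \ (1\leq j\leq k),\qquad
y_j=a_1|\cdots|\underline{a_ja_{j+1}}|\cdots|a_k\ \ (1\leq j<k),\qquad
z=a_1|\cdots|a_k,
\]
and $\widehat K$ consists of a single map $\langle x_1,\dots,x_k\rangle\to\langle z,y_1,\dots,y_{k-1}\rangle$.

To fix signs, represent the marked branch of $y_j$ by the maximal tree that has $g_\nu$ on the leg $a_{j+1}$. By \eqref{EQN:H-relations}, placing $g_\nu$ on $a_j$ instead gives $-y_j$. All other branches are bare legs or copies of $g_\nu$. A generator is odd if it has one output and even if it has two. So $x_j$ has no odd vertex, while $y_j$ and $z$ have exactly one, and the order of the vertices plays no role.

The terms of $\partial x_j$ come from erasing the mark or a bar next to $a_j$. In each of them the vertex $u$ in \eqref{EQN:differential} has one output: it is the new base in the first case, and the new $g_\mu$ in the second. Each term therefore has coefficient $-1$. When a bar is erased, the $g_\nu$ of the merged branch sits on the neighbor of $a_j$. With $y_0=y_k=0$, we obtain
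\[
\partial x_j=-(z+y_j-y_{j-1}).
\]
Summing over $j$ gives $-kz$. Since $\kk$ has characteristic $0$, the image of $\partial$ contains $z$, and then it contains $y_1,\dots,y_{k-1}$ in turn. So $\partial$ is a surjection between spaces of dimension $k$, and $\widehat K$ is acyclic.
\end{proof}

This completes the proof of Theorem \ref{THM:main}.

\section{The antisymmetric variant $\mc W^{(d)}$}\label{SEC:W}

Let $\mc W^{(d)}$ be defined as in Definition \ref{DEF:V}, except that the transposition sends $\nu$ to $-\nu$. Poirier and Tradler ask for a description of its components, and whether it is Koszul \cite[Section 4.2]{PT2}. Both questions reduce to the previous section by a change of parity.

\begin{cor}\label{COR:W}
The dioperad $\mc W^{(d)}$ is Koszul for every $d\in\Z$. If $d$ is odd or $m\leq2$, then $\mc W^{(d)}(m,n)$ has a basis indexed by the $(m+n-1)!$ words on its inputs and outputs. Otherwise it is zero.
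\end{cor}

\begin{proof}
Let $\Gamma$ be the sign dioperad of \cite[Example 2.5]{PT2}. Its component $\Gamma(m,n)$ is a line in degree $m-1$, on which $\Ss_m$ acts by the sign and $\Ss_n$ trivially, and $1\cp ij1=(-1)^{(j-1)(m_1-1)}$. For any tree of type $(m,n)$, composition identifies the tensor product of these lines over the vertices with $\Gamma(m,n)$, compatibly with contraction of edges.

It follows that $\mc V^{(d-1)}\otimes\Gamma$ is presented by $\mu\otimes1$ and the antisymmetric generator $\nu\otimes1$ of degree $d$. The relations \eqref{EQN:relations} acquire no signs, because $m_1=1$ in all their terms. Hence $\mc W^{(d)}\cong\mc V^{(d-1)}\otimes\Gamma$, and Proposition \ref{PROP:basis} gives the basis. The same identification gives an isomorphism of complexes
\[
\bC\mc W^{(d)}(m,n)\cong\bC\mc V^{(d-1)}(m,n)\otimes\Gamma(m,n)^*
\]
that preserves the underlying trees. By Theorem \ref{THM:words}, all of its cohomology is carried by maximal trees.
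\end{proof}

In particular, Koszulity also holds under the convention that $\nu$ is $(-1)^d$-symmetric, like the diagonal class of a closed oriented $d$-manifold. With that convention the words form a basis for every $d$, and Cases 1 and 2 are all that is needed.

\begin{rem}\label{REM:series}
The introduction of \cite{K} states that $\mc W^{(d)}$ is not Koszul, on the grounds of a functional equation that the generating series of a Koszul dioperad must satisfy. This conflicts with Corollary \ref{COR:W}. We have not located the source of the disagreement, but one can check directly that the dimensions found above satisfy the equation. For odd $d$, they are the dimensions of $\mc V^{(0)}$. For even $d$, let $x$, $y$ and $q$ record inputs, outputs and weight. With the unit included, $\mc W^{(d)}$ and its dual both have the exponential generating series
\[
\chi=\frac{xy}{1-qx}+\frac{qy^2}{2(1-qx)^2}.
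\]
The equation requires the map $F_q=(\partial\chi/\partial y,\ \partial\chi/\partial x)$ to satisfy $F_{-q}\circ F_q=\mathrm{id}$. Setting $u=y/(1-qx)$, we find
\[
F_q(x,y)=(X,Y)=\Big(\frac{x+qu}{1-qx},\ \frac{u(1+q^2u)}{1-qx}\Big),
\qquad 1+qX=\frac{1+q^2u}{1-qx}.
\]
Thus $Y/(1+qX)=u$, and $F_{-q}(X,Y)=\big(\frac{X-qu}{1+qX},\ \frac{u(1+q^2u)}{1+qX}\big)=(x,y)$, as required.
\end{rem}

\end{document}
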